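# Kraft's inequality for liars: twenty questions with lies, up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A secret is drawn from a known distribution $\mu$ and must be found with yes/no questions, up to $k$ of which are answered falsely. Dagan, Filmus, Kane and Moran showed that the optimal expected number of questions is $H(\mu)+kH_2(\mu)$, up to an error of $O(kH_3(\mu)+k\log k)$. We determine the optimum within $6k+3$ for every $\mu$, and within an absolute constant when $\max_x\mu(x)\le 2^{-Ck}$. For fixed $k$ and $\max_x\mu(x)\to0$, the optimum exceeds $H+kH_2-\log k!$ by between $-o(1)$ and $0.086\ldots+o(1)$, and both ends are sharp. Our strategies are deterministic, and restricting them to comparisons costs at most one more question. The main tool is a Kraft inequality for the liar game, which we show to be nearly sufficient as well as necessary.

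## 1. Introduction

### 1.1 The game

Logarithms are binary. Let $\mu$ be a distribution with full support on $[n]$, where $n\ge2$, and let $k\ge1$. Write
$$h(x)=\log\frac1{\mu(x)},\qquad h_*=\min_x h(x),$$
$$H=\mathbb E\,h,\qquad H_2=\mathbb E\log h,\qquad H_3=\mathbb E\log\log h,$$
with expectations under $\mu$.

A *strategy* is a finite decision tree with questions "$X\in Q$?" that outputs the secret $X$ whenever at most $k$ answers are false. A *comparison strategy* asks only "$X\le c$?" or, equivalently, "$X\ge c$?". Let $T(x)$ be the largest number of questions asked when the secret is $x$ and at most $k$ answers are false. The cost of the strategy is $\sum_x\mu(x)T(x)$. Let $c_k(\mu)$ be the optimal cost, and $c_k^<(\mu)$ the optimal cost of a comparison strategy.

One may also allow a random choice of tree, with public or private coins. Our upper bounds are deterministic and our lower bounds on cost hold for private coins, so the cost bounds below hold under all these conventions.

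### 1.2 Previous results

Without lies, $H\le c_0<H+1$, and Gilbert and Moore [GM] showed that $c_0^<\le H+2$.

The worst-case problem with lies is the Rényi–Ulam game. Berlekamp [B] proved the volume bound: if $\ell$ questions suffice, then $n\binom{\ell}{\le k}\le2^\ell$. Rivest et al. [R+] showed that $\log n+k\log\log n+O(k\log k)$ comparisons suffice. Spencer [S] solved the game with arbitrary questions for fixed $k$ and large $n$. See [M, P] for further work on the worst case.

For general $\mu$, the best bounds I know of are those of Dagan, Filmus, Kane and Moran [DFKM]:
$$H+kH_2-k\log k-k-1\ \le\ c_k\ \le\ c_k^<\ \le\ H+kH_2+O(kH_3+k\log k).\tag{1}$$
In the upper bound, the innermost logarithm is shifted so that all terms are positive. The gap in (1) is unbounded even for $k=1$. The recent paper [SKN] uses this cost as a loss function for prediction, but does not sharpen the bounds. The algorithms of [DFKM] are randomized, and that paper asks for an explicit deterministic algorithm with similar running time.

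### 1.3 New results

The first theorem holds for all parameters.

**Theorem 1.** Let $G_k(\mu)=H+k\,\mathbb E\log(1+h/k)$. Then
$$G_k(\mu)-1\ \le\ c_k(\mu)\ \le\ c_k^<(\mu)\ \le\ G_k(\mu)+6k+2 .$$
The upper bound holds pointwise: an explicit comparison strategy has $T(x)\le h(x)+k\log(1+h(x)/k)+6k+2$ for every $x$.

So the term $kH_3$ in (1) is unnecessary, and when $h_*\ge k$ the term $k\log k$ enters with coefficient exactly $-1$.

For finer bounds, put $\beta(\ell)=\log\binom{\ell}{\le k}$ for integers $\ell\ge k$, and interpolate linearly between integers. The function $\phi(y)=y-\beta(y)$ is an increasing bijection $[k,\infty)\to[0,\infty)$. Let $\Lambda=\phi^{-1}$, so that $\Lambda(h)=h+\beta(\Lambda(h))$, and define
$$L_k(\mu)=\mathbb E\,\Lambda(h).$$
Let $\sigma=1-\log e+\log\log e=0.086\ldots$ be the constant from Gallager's bound on Huffman codes [G].

**Theorem 2.** There is an absolute constant $C$ such that the following hold for all $\mu$ and $k$.

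(a) Both $c_k(\mu)$ and $c_k^<(\mu)$ are within $C\,(1+k\Pr_\mu[h<Ck])$ of $L_k(\mu)$.

(b) If $\rho:=k/h_*\le1/C$ and $\delta=C\rho\log(1/\rho)$, then
$$L_k-\delta\ \le\ c_k\ \le\ L_k+\sigma+\delta,\qquad c_k^<\ \le\ L_k+1+\sigma+\delta .$$

**Corollary 3.** Suppose that $h_*\to\infty$ and that $k$ is fixed, or more generally $k^2\log h_*=o(h_*)$. Then
$$-o(1)\ \le\ c_k(\mu)-\bigl(H+kH_2-\log k!\bigr)\ \le\ \sigma+o(1).$$
For every fixed $k$, neither of the constants $0$ and $\sigma$ can be improved. The displayed bounds also hold for $c_k^<$, with $1+\sigma$ in place of $\sigma$.

The upper bounds come from an analogue of Kraft's theorem. Put
$$V(r,j)=2^{-r}\binom r{\le j}=\Pr[\mathrm{Bin}(r,\tfrac12)\le j],\qquad V(\ell)=V(\ell,k).$$
For integers $\ell\ge k$ we have $V(\ell)=2^{-\phi(\ell)}$.

**Theorem 4.** Let $\ell_1,\dots,\ell_n$ be nonnegative integers.

(a) If some strategy has $T(x)\le\ell_x$ for all $x$, then $\sum_xV(\ell_x)\le1$.

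(b) If $\sum_xV(\ell_x)\le1$, then some comparison strategy has $T(x)\le\ell_x+2k+1$ for all $x$. This also holds for $k=0$.

(c) There is an absolute constant $C_0$ with the following property. Let $0<\varepsilon\le\frac12$, and suppose that
$$\sum_xV(\ell_x)\le1-\varepsilon\qquad\text{and}\qquad \min_x\ell_x\ge C_0\,k\,\varepsilon^{-1}\log(1/\varepsilon).$$
Then some strategy has $T(x)\le\ell_x$ for all $x$, and some comparison strategy has $T(x)\le\ell_x+1$ for all $x$.

Part (a) is Berlekamp's argument with unequal lengths, and part (b) for $k=0$ is the Gilbert–Moore bound. Part (c) is the main technical result.

**Limitations.** The constants $C$ and $C_0$ are large and have not been optimized. Part (c) needs some lower bound on $\ell_x/k$: three elements require $3k+2$ questions [B], although $V(\ell)\le1/6$ already for $\ell=2k+O(\sqrt k)$. When a constant fraction of the mass has $h(x)<Ck$, our bounds on $c_k$ still leave a gap of order $k$.

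**Credit for methods.** The weights $V$ are Berlekamp's. Asking at a weighted median goes back to Horstein [H] and Rivest et al. [R+]. The lower bounds refine the argument of [DFKM] that the transcript reveals the positions of the lies.

## 2. Hamming balls

Let $\mathcal B(\ell)=\{\omega\in\{0,1\}^\ell:|\omega|\le k\}$, where $|\omega|$ is the number of ones. For $\ell\ge2k$ put
$$\theta_\ell=\frac{k}{\ell-k+1}\le\frac{2k}{\ell+1}.$$
Since $\binom{\ell}{w-1}\le\theta_\ell\binom\ell w$ for $1\le w\le k$,
$$\binom{\ell}{\le k-d}\le\theta_\ell^{\,d}\binom{\ell}{\le k}\qquad(d\ge0).\tag{2}$$

**Lemma 5.**

1. $\beta(\ell)\ge k\log(1+\ell/k)$ for integers $\ell\ge k$.
2. For real $y\ge2k$, the slope of $\beta$ on $[y,\infty)$ lies in $[0,3k/y]$.
3. $h+k\le\Lambda(h)\le h+k\log(1+h/k)+4k$ for all $h\ge0$.

*Proof.* For part 1, sum the inequalities $\binom\ell i\ge\binom ki(\ell/k)^i$ over $0\le i\le k$.

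For part 2, Pascal's rule and (2) give $\binom{\ell+1}{\le k}\le(1+\theta_\ell)\binom{\ell}{\le k}$. So the slope on $[\ell,\ell+1]$ is at most $\theta_\ell\log e\le3k/(\ell+1)$.

The lower bound in part 3 follows from $\beta\ge\beta(k)=k$. For the upper bound, the standard estimate $\beta(y)\le k\log(ey/k)$ holds at integers, and hence for all real $y\ge k$ by concavity of the right side. Put $u=h/k$ and $y=k(u+\log(1+u)+4)$. Then $y\le4k(1+u)$, so $\beta(y)\le k\log(1+u)+4k$ and $\phi(y)\ge h$. ∎

**Lemma 6.** Let $\ell\ge2k$, $0\le i\le\ell$ and $d\ge1$, and let $\omega$ be uniform in $\mathcal B(\ell)$. The probability that the first $\ell-i$ coordinates of $\omega$ contain at most $k-d$ ones is at most $\binom{i}{\le d}\theta_\ell^{\,d}$.

*Proof.* One possibility is $|\omega|\le k-d$, which has probability at most $\theta_\ell^d$ by (2). Otherwise $|\omega|=k-s$ for some $0\le s<d$, and the last $i$ coordinates contain at least $d-s$ ones. By (2) and a union bound, this has probability at most
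$$\theta_\ell^{\,s}\binom{i}{d-s}(k/\ell)^{d-s}\le\binom i{d-s}\theta_\ell^{\,d}.$$
Sum over the cases. ∎

## 3. Choosing comparisons by betting

### 3.1 The rule

*Time $t$* is the moment after $t$ answers, and *round $t$* leads from time $t$ to time $t+1$. Let $j_x(t)$ be $k$ minus the number of answers so far that contradict $x$. Call $x$ *alive* if $j_x(t)\ge0$. Put $J(t)=\max_xj_x(t)$, and let $I(t)$ be the smallest interval containing all alive elements. Both $J(t)$ and $I(t)$ are nonincreasing. Rounds are played only while at least two elements are alive.

Elements of $I(t)$, alive or not, may own *accounts* with nonnegative balances. An account is discarded when its owner leaves $I(t)$. In each round, an account with balance $w$ names a *stake* $s\in[0,w]$. Let $s_z$ be the total stake of the accounts of $z$.

The *pivot* of round $t$ is the least $p\in I(t)$ for which
$$s^-=\sum_{z<p}s_z\qquad\text{and}\qquad s^+=\sum_{z>p}s_z$$
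are both at most half of the total stake. Then $|s^--s^+|\le s_p$. The question is chosen as follows.

- If $s^-<s^+$, ask "$X\le p$?".
- If $s^->s^+$, ask "$X\ge p$?".
- If $s^-=s^+$, ask "$X\le p$?" unless $p=\max I(t)$, in which case ask "$X\ge p$?".

The question always splits $I(t)$ into two nonempty parts. In particular, one endpoint of $I(t)$ agrees with the answer, so some element stays alive.

We call the answer "yes" a *stall* of $p$. An account whose owner is contradicted gets the new balance $w-s$. An account whose owner agrees with the answer gets $w+s$, with one exception: in a stall, each account of the pivot gets at most $w$. The exact value will be specified for each kind of account.

**Lemma 7.** A round never increases the total balance.

*Proof.* By symmetry, suppose the question is "$X\le p$?", so that $s^-\le s^+\le s^-+s_p$. On "yes" the total changes by at most $s^--s^+\le0$. On "no" it changes by at most $s^+-s^--s_p\le0$. ∎

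**Lemma 8.** Let $u\le t$ and $z\in I(t)$. Among rounds $u,\dots,t-1$:

1. at most $2J(u)$ answers contradict $z$;
2. at most $2J(u)+2$ are stalls of $z$, and at most $2J(u)+1$ if two elements are alive at time $t$.

*Proof.* There are elements $y\le z\le y'$ alive at time $t$. An answer to a comparison that contradicts $z$ also contradicts $y$ or $y'$. Each of these two is contradicted at most $J(u)$ times. This proves part 1.

A stall on "$X\le z$?" contradicts every element greater than $z$. After $J(u)+1$ such stalls, all those elements are dead. The question then no longer splits $I$, and is not asked again. The same holds for "$X\ge z$?". If both kinds of stall occur $J(u)+1$ times, only $z$ can be alive. ∎

### 3.2 First consequences

*Proof of Theorem 4(a).* Answer the questions by independent fair coins. For fixed $x$, the indicators that the answers contradict $x$ are also independent fair bits. Extend this sequence by further fair bits after the tree halts. With probability $V(\ell_x)$, at most $k$ of its first $\ell_x$ bits are ones, and then the tree must output $x$. The output probabilities sum to $1$. ∎

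*Proof of Theorem 4(b).* Give $x$ a clock $r_x$, initially $\ell_x$, which decreases by one in every round that is not a stall of $x$. While $x$ is alive it has one account, with balance $V(r_x,j_x)$. A dead element has balance $0$. The total is initially at most $1$.

Suppose the total is at most $1$ and at least two elements are alive. All alive elements have positive balance, so each has balance less than $1$, and hence $r_x>j_x\ge0$. Let each alive element stake
$$V(r_x-1,j_x)-V(r_x,j_x)=V(r_x,j_x)-V(r_x-1,j_x-1),$$
and leave its balance unchanged when it stalls. This preserves the formula for the balance. By Lemma 7 the total stays at most $1$.

If $x$ and another element are alive at time $t$, then $r_x\ge1$, and $x$ has stalled at most $2k+1$ times by Lemma 8. Hence $t\le\ell_x+2k$. ∎

*Proof of the upper bound in Theorem 1.* Take $\ell_x=\lceil\Lambda(h(x))\rceil$, so that $V(\ell_x)\le\mu(x)$. Apply Theorem 4(b) and Lemma 5(3). ∎

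## 4. Proof of Theorem 4(c)

The loss in Theorem 4(b) comes from stalls. By Lemma 8, their number is controlled by the value of $J$ when $x$ first becomes the pivot. We pay for them in two ways.

First, every pivot receives a small *bonus*. If this happens long before its deadline $\ell_x$, the bonus alone grows enough to meet the deadline. Second, every element bets in advance on unusual timings of the lies. These bets are cheap, and they pay out whenever $J$ is still large close to the deadline. Lemma 11 shows that one of the two always suffices.

### 4.1 Unusual lie patterns

Fix $x$. Suppressing the dependence on $x$, write
$$\ell=\ell_x,\qquad\lambda=\lceil\ell/k\rceil,\qquad b=\lceil80\log\lambda\rceil,\qquad R_d=d(d+1)\lambda^2.$$
Choose the absolute constant $C_0\ge8$ so large that $\lambda\ge C_0\varepsilon^{-1}\log(1/\varepsilon)$ implies
$$\lambda\ge384\,b/\varepsilon.\tag{3}$$
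This is possible because $\lambda/\log\lambda\ge C_0/((\log C_0+2)\varepsilon)$ in this range. In particular, $\lambda\ge\max(8,1/\varepsilon)$, $bk<\ell$, and $\theta_\ell\le1/(\lambda-2)\le2/\lambda$.

Let $\mathcal A_0=\mathcal B(\ell)$ and $F_0=1$. For $1\le d\le k$, let $F_d=4^{d+1}$, and let $\mathcal A_d$ consist of those $\omega\in\mathcal B(\ell)$ that satisfy at least one of the following conditions.

- **Late:** the first $\ell-bd$ coordinates contain at most $k-d$ ones.
- **Early:** $R_d\le\ell$, and the last $R_d$ coordinates contain at most $d$ ones.

Each $\mathcal A_d$ is a down-set: it is closed under changing a one to a zero.

**Lemma 9.** $\displaystyle\sum_{d=0}^kF_d\,2^{-\ell}|\mathcal A_d|\le(1+\varepsilon/2)V(\ell)$.

*Proof.* Let $\omega$ be uniform in $\mathcal B(\ell)$ and let $d\ge1$. By Lemma 6, the late condition has probability at most
$$\binom{bd}{\le d}(2/\lambda)^d\le(2eb/\lambda)^d.$$

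For the early condition we may assume $R_d\le\ell\le k\lambda$, which gives $d\le k/2$. By (2), we have $|\omega|\ge k/2$ except with probability $(2/\lambda)^d$. Split the last $R_d$ coordinates into $d+1$ blocks of length $d\lambda^2$. The early condition forces some block to contain no ones. Given $|\omega|=w\ge k/2$, a fixed block contains no ones with probability at most
$$(1-d\lambda^2/\ell)^w\le e^{-d\lambda/2}\le\lambda^{-d}.$$
So the early condition has probability at most $(2/\lambda)^d+(d+1)\lambda^{-d}\le2(2/\lambda)^d$.

Since $2eb+4\le6b$, we obtain $\Pr[\omega\in\mathcal A_d]\le(6b/\lambda)^d$. By (3),
$$\sum_{d\ge1}4^{d+1}(6b/\lambda)^d\le192\,b/\lambda\le\varepsilon/2.\qquad∎$$

### 4.2 The accounts

Play the rule of Section 3.1 as long as $J(t)\ge1$ and at least two elements are alive. Let $\tau$ be the time at which this stops; we will see that it is finite. There are two kinds of account.

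**Tickets.** The *record* of $x$ at time $t$ is the string in $\{0,1\}^t$ whose ones mark the answers contradicting $x$. For $t\le\ell$, let $P_t(\mathcal A_d)$ be the probability that this record, extended by $\ell-t$ fair bits, lies in $\mathcal A_d$. Let $S_x(t)$ be the number of stalls of $x$ so far. For each $0\le d\le k$, element $x$ owns a *ticket* with balance
$$F_d\,2^{-S_x(t)}\,P_t(\mathcal A_d).\tag{4}$$
Tickets are discarded after time $\ell$.

To see that (4) obeys the rule, let $P^0$ and $P^1$ be the values of $P_{t+1}(\mathcal A_d)$ when the next bit of the record is $0$ or $1$. Their average is $P_t(\mathcal A_d)$, and $P^0\ge P^1$ because $\mathcal A_d$ is a down-set. The ticket stakes $F_d2^{-S_x(t)}(P^0-P^1)/2$. In a stall its balance becomes $F_d2^{-S_x(t)}P^0/2$, which is at most the old balance.

**Bonuses.** For $u<\tau$, let $a(u)\ge1$ be the number of times $u'\le u$ with $J(u')=J(u)$. At the end of round $u$, its pivot $p(u)$ receives a new account with balance
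$$g_u=\frac{\varepsilon}{8\,J(u)^2\,a(u)^2}.$$
This account always stakes half its balance, and is unchanged when its owner stalls.

The pairs $(J(u),a(u))$ are distinct pairs of positive integers. Hence $\sum_ug_u\le\frac\varepsilon8(\pi^2/6)^2<\varepsilon/2$. By Lemma 9, the tickets initially hold at most $(1+\varepsilon/2)(1-\varepsilon)\le1-\varepsilon/2$. Lemma 7 now gives:
$$\text{at every time }t\le\tau\text{, the total balance is less than }1.\tag{5}$$

Put $\Delta(v)=8J(v)+3+2\log(1/g_v)$.

**Lemma 10.** If $v<t\le\tau$ and $p(v)\in I(t)$, then the bonus from round $v$ holds at least $(3/2)^{t-v-\Delta(v)}$ at time $t$. Consequently $t-v<\Delta(v)$.

*Proof.* The account has taken part in $t-v-1$ rounds. By Lemma 8, at most $2J(v)+2$ of these are stalls, which multiply it by $1$. At most $2J(v)$ are contradictions, which multiply it by $\frac12\ge(3/2)^{-2}$. Every other round multiplies it by $3/2$. So its balance is at least $g_v(3/2)^{t-v-8J(v)-3}$. Finally, $g_v\ge(3/2)^{-2\log(1/g_v)}$. The last assertion follows from (5). ∎

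### 4.3 Every alive element holds enough

**Lemma 11.** If $t\le\min(\tau,\ell_x)$ and $x$ is alive at time $t$, then the accounts of $x$ hold at least $2^{t-\ell_x}$ at time $t$.

*Proof.* Let $\omega\in\mathcal B(\ell)$ be the record of $x$ at time $t$, padded with zeros. Let $D\in\{0,\dots,k\}$ be the largest index with $\omega\in\mathcal A_D$. Then $P_t(\mathcal A_0)$ and $P_t(\mathcal A_D)$ are both at least $2^{t-\ell}$. We prove three claims about times $u<t$.

**Claim A.** *If $D<d\le j_x(u)$, then $\ell-u>bd$.*

Otherwise $u\ge\ell-bd$. The first $\ell-bd$ coordinates of $\omega$ then contain at most $k-j_x(u)\le k-d$ ones. Thus $\omega\in\mathcal A_d$, contrary to the choice of $D$.

**Claim B.** *If $J(u)>D$, then $\Delta(u)\le bJ(u)/4$.*

Put $d=J(u)$, and let $u'=u-a(u)+1$ be the first time at which $J=d$. We have $j_x(u')\le d$, and $x$ is alive at time $t$. So the last $\ell-u'$ coordinates of $\omega$ contain at most $d$ ones. Since $\omega\notin\mathcal A_d$, the early condition fails, and therefore $a(u)\le\ell-u'<R_d$. Using $1/\varepsilon\le\lambda$ and $\log(d+1)\le d$, we get
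$$\log(1/g_u)\le3+\log\lambda+2\log d+2\log R_d\le3+5\log\lambda+6d.$$
Since $\log\lambda\ge3$, it follows that
$$\Delta(u)\le20d+9+10\log\lambda\le20d\log\lambda\le bd/4.$$

**Claim C.** *If $J(u)>D$, then $\ell-u\ge bJ(u)/2$.*

We use strong induction on $u$. Choose $y$ with $j_y(u)=J(u)$. If no question before time $u$ separated $x$ from $y$, then $j_x(u)=J(u)$ and Claim A applies.

Otherwise let $v<u$ be the first round that separated them. Then $j_x(v)=j_y(v)\ge J(u)$, so Claim A gives
$$\ell-v>bJ(u).$$
The pivot $p(v)$ lies weakly between $x$ and $y$, and both are alive at time $u$. Hence $p(v)\in I(u)$. Also $J(v)\ge J(u)>D$. Apply Lemma 10, Claim B and the induction hypothesis at $v$, in that order:
$$u-v<\Delta(v)\le bJ(v)/4\le(\ell-v)/2.$$
Therefore $\ell-u\ge(\ell-v)/2>bJ(u)/2$. This proves Claim C.

We can now prove the lemma. If $x$ was never the pivot before time $t$, its ticket for $\mathcal A_0$ holds at least $2^{t-\ell}$. Otherwise let $u<t$ be the first round with pivot $x$.

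- If $J(u)\le D$, then $D\ge1$, and Lemma 8 gives $S_x(t)\le2D+2$. By (4), the ticket for $\mathcal A_D$ holds at least $4^{D+1}2^{-2D-2}2^{t-\ell}=2^{t-\ell}$.
- If $J(u)>D$, then Claims B and C give $\Delta(u)\le\ell-u$. By Lemma 10, the bonus from round $u$ holds at least $(3/2)^{t-\ell}$. This is at least $2^{t-\ell}$ because $t\le\ell$. ∎

### 4.4 Finishing the search

If some $x$ were alive at time $\ell_x\le\tau$, Lemma 11 would contradict (5). Some element is always alive, so $\tau<\max_x\ell_x$. Moreover, every $x$ alive at time $\tau$ has $\ell_x>\tau$. Lemma 11 and (5) give
$$\sum_{x\text{ alive at time }\tau}2^{-(\ell_x-\tau)}<1.$$

If only one element is alive, output it. Otherwise $J(\tau)=0$, so all further answers are true. The classical Kraft theorem gives a tree that finds each alive $x$ within $\ell_x-\tau$ further questions. Theorem 4(b) with $k=0$ does so within $\ell_x-\tau+1$ comparisons. All questions before time $\tau$ were comparisons. This proves Theorem 4(c). ∎

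## 5. Lower bounds

Fix integers $m_x\ge0$. When the secret is $x$, the adversary draws $\omega$ uniformly from $\mathcal B(m_x)$ and lies exactly at the positions of its ones. This adversary does not depend on the tree. So it suffices to bound the expected number $N$ of questions for each deterministic tree, and the result then holds for private coins too.

Encode the pair $(X,\omega)$ by the $N$ answers, followed by the $(m_X-N)^+$ unused bits of $\omega$. The answers determine a leaf, and hence $X$, the lies told, and the number of bits that follow. This is therefore a prefix code for $(X,\omega)$. The entropy bound for prefix codes gives
$$\mathbb E N\ \ge\ H+\mathbb E\log|\mathcal B(m_X)|-\mathbb E\,(m_X-N)^+.\tag{6}$$

*Proof of the lower bound in Theorem 1.* Take $m_x=\max(k,\lceil h(x)\rceil)$. By Lemma 5(1), $\log|\mathcal B(m_x)|\ge k\log(1+h(x)/k)$.

We always have $N>k$, since all elements are alive after at most $k$ answers. Let $d_x$ be the least depth of a leaf labelled $x$. When $X=x$,
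$$(m_x-N)^+\le(\lceil h(x)\rceil-d_x)^+\le2^{h(x)-d_x},$$
because $\lceil u\rceil\le2^u$ for $u>0$. So the last expectation in (6) is at most $\sum_x2^{-d_x}\le1$. ∎

**Lemma 12.** For $0<\rho\le2^{-7}$,
$$c_k(\mu)\ \ge\ H+\mathbb E\bigl[(\Lambda(h)-h)\,\mathbf 1\{h\ge k/\rho\}\bigr]-O(\rho\log(1/\rho)),$$
with an absolute implied constant.

*Proof.* If $h(x)<k/\rho$, put $m_x=0$. Otherwise write $h=h(x)$ and put
$$m=m_x=\lfloor\Lambda(h)-2\log(1/\rho)\rfloor.$$
Then $m\ge h-2\log(1/\rho)\ge k/(2\rho)$. So $\theta_m\le4\rho$, and on $[m,\infty)$ the slope of $\beta$ is at most $6\rho\le\frac12$. This gives
$$\beta(m)\ge\Lambda(h)-h-6\rho\,(2\log(1/\rho)+1).\tag{7}$$
It also gives $\phi(m)\le h-\log(1/\rho)$, that is, $V(m)\ge\mu(x)/\rho$.

Let $q_x$ be the probability that the tree outputs $x$ on uniformly random answers. Condition on $X=x$ and fix $1\le i\le m$. We bound $\Pr[N\le m-i]$.

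By Lemma 6, except with probability $2^i(4\rho)^{\lfloor i/4\rfloor+1}$, the prefix of $\omega$ of length $m-i$ has at least $k-\lfloor i/4\rfloor$ ones. By Hoeffding's inequality, such a prefix has at most $\binom i{\le\lfloor i/4\rfloor}\le2^ie^{-i/8}$ extensions in $\mathcal B(m)$.

Uniformly random lies produce uniformly random answers. So at most $q_x2^{m-i}$ prefixes make the tree output $x$ within $m-i$ questions. Therefore
$$\Pr[N\le m-i\mid X=x]\le2^i(4\rho)^{\lfloor i/4\rfloor+1}+\frac{q_x\,e^{-i/8}}{V(m)}.$$
Summing over $i$ gives $\mathbb E[(m-N)^+\mid X=x]\le120\rho+8\rho\,q_x/\mu(x)$. Since $\sum_xq_x=1$,
$$\mathbb E\,(m_X-N)^+\le128\rho.\tag{8}$$
Substitute (7) and (8) into (6). ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Lower bounds in Theorem 2.** For (b), apply Lemma 12 with $\rho=k/h_*$. For (a), apply it with $\rho=2^{-7}$, and note that $\Lambda(h)-h\le12k$ for $h<128k$, by Lemma 5(3).

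**Upper bound in Theorem 2(a).** Put $\bar h(x)=\max(h(x),2C_0k)$ and $\ell_x=\lceil\Lambda(\bar h(x)+1)\rceil$. Then $V(\ell_x)\le\mu(x)/2$ and $\ell_x\ge2C_0k$. So Theorem 4(c) applies with $\varepsilon=\frac12$.

By Lemma 5(2), $\Lambda$ has slope at most $2$ on $[2C_0k,\infty)$. The resulting comparison strategy therefore has $T(x)\le\Lambda(\bar h(x))+4$. This equals $\Lambda(h(x))+4$ if $h(x)\ge2C_0k$, and is $O(k)$ otherwise.

**Upper bounds in Theorem 2(b).** Put
$$\varepsilon=C_0\rho\log(1/\rho),\qquad\eta=6\rho+\log\frac1{1-\varepsilon},\qquad y_x=\Lambda(h(x))+\sigma+\eta .$$
If $C$ is large enough, then $\varepsilon\le\frac12$ and $\sigma+\eta\le1$. Since $\varepsilon\ge\rho$,
$$\lfloor y_x\rfloor\ge h(x)\ge k/\rho\ge C_0k\,\varepsilon^{-1}\log(1/\varepsilon).$$

Let $f_x$ be the fractional part of $y_x$. Choose $\ell_x=\lfloor y_x\rfloor+1$ with probability $f_x$, and $\ell_x=\lfloor y_x\rfloor$ otherwise. Then $\mathbb E\,\ell_x=y_x$. Differentiation gives $\max_{0\le f\le1}2^f(1-f/2)=2^\sigma$, so $\mathbb E\,2^{-\ell_x}\le2^{\sigma-y_x}$.

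Also $\ell_x\le\Lambda(h(x))+2$, so Lemma 5(2) gives $\beta(\ell_x)\le\beta(\Lambda(h(x)))+6\rho$. Hence
$$\mathbb E\,V(\ell_x)\le2^{6\rho-\eta}\mu(x)=(1-\varepsilon)\mu(x).$$

Now regard the rounding probabilities as variables in $[0,1]^n$. Minimize $\sum_x\mu(x)\,\mathbb E\,\ell_x$ subject to the single linear constraint $\sum_x\mathbb E\,V(\ell_x)\le1-\varepsilon$. An optimal vertex has at most one fractional coordinate. Rounding that coordinate up preserves the constraint and costs at most $2^{-h_*}\le\rho$.

We obtain integers $\ell_x$ that satisfy the hypotheses of Theorem 4(c), with
$$\sum_x\mu(x)\ell_x\le L_k(\mu)+\sigma+\eta+\rho .$$
Since $\eta+\rho=O(\rho\log(1/\rho))$, both upper bounds follow. ∎

**Proof of Corollary 3.** For integers $\ell\ge4k$, (2) gives
$$\frac{(\ell-k)^k}{k!}\le\binom{\ell}{\le k}\le\frac{\ell^k}{k!\,(1-\theta_\ell)}.$$
So $\beta(\ell)=k\log\ell-\log k!+O(k^2/\ell)$. For $h\ge4k$, Lemma 5 gives $\beta(\Lambda(h))-\beta(\lceil h\rceil)=O(k^2\log h/h)$. Therefore
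$$\Lambda(h)=h+k\log h-\log k!+O(k^2\log h/h).$$
Thus $L_k=H+kH_2-\log k!+o(1)$, and the bounds follow from Theorem 2(b).

For sharpness, fix $k$ and let $\mu$ be uniform on $[n]$, so that $L_k=\Lambda(\log n)$.

First let $n=\lfloor(1-\ell^{-1/2})/V(\ell)\rfloor$ with $\ell\to\infty$. Theorem 4(c) with $\varepsilon=\ell^{-1/2}$ gives $c_k\le\ell=L_k+o(1)$. So the constant $0$ is sharp.

Next use the adversary of Lemma 12 with $\rho=k/\log n$. The pair $(X,\omega)$ is uniform on $M$ values, where $\log M=L_k+o(1)$. An optimal prefix code for $M$ equiprobable values has lengths differing by at most one. Its average length is $\log M+2-2^{1-f}-f$, where $f$ is the fractional part of $\log M$. Using this in place of the entropy bound in (6), together with (8), gives
$$c_k\ge L_k+2-2^{1-f}-f-o(1).$$
As $n$ grows, $\Lambda(\log n)$ tends to infinity with increments tending to zero. So along some subsequence $f\to1-\log\log e$, and there $2-2^{1-f}-f\to\sigma$. ∎

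## 7. A fast deterministic algorithm

The randomized algorithms of [DFKM] use $O(n)$ preprocessing time and $O(\log n)$ time per question. The following deterministic variant of Theorem 1 matches these bounds up to a factor $O(\log\log n)$, counting arithmetic operations at unit cost.

**Proposition 13.** There is a comparison strategy with
$$T(x)\le h(x)+k\log(1+h(x)/k)+8k+5\qquad\text{for all }x$$
that uses $O(n\log\log n)$ operations for preprocessing and $O(\log n\log\log n)$ operations per question.

*Proof.* Put $\nu(x)=\frac12(\mu(x)+1/n)$ and $h'=\log(1/\nu(x))$, so that $h'\le\min(h(x),\log n)+1$. Let $\alpha=\alpha_x$ be the power of two with
$$\frac{k}{8(k+h')}<\alpha\le\frac{k}{4(k+h')}.$$
Give $x$ one account with initial balance $\nu(x)$. It stakes the fraction $1-2\alpha$ of its balance and is unchanged in stalls. Play the rule of Section 3.1 until one element is alive.

If $x$ and another element are alive at time $t$, then $x$ has been contradicted at most $k$ times and has stalled at most $2k+1$ times. By Lemma 7,
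$$\nu(x)(2-2\alpha)^{t-3k-1}(2\alpha)^k\le1.$$
Put $K=h'+k\log(1+h'/k)+2k$, and note that $K\le3(h'+k)$. Since $\log(2-2\alpha)\ge1-2\alpha\ge1/(1+4\alpha)$, we obtain
$$t-3k-1\le(1+4\alpha)K\le K+3k.$$
So $T(x)\le K+6k+2$, and $h'\le h(x)+1$ gives the stated bound.

There are $O(\log\log n)$ distinct values of $\alpha_x$. Store $[n]$ in a balanced segment tree with lazy range updates. At each node keep the maximum of $j_x$ and, for each value of $\alpha$, the total balance of the elements with that value. A round consists of locating the ends of $I(t)$, finding a weighted median, and making $O(1)$ range updates. It visits $O(\log n)$ nodes, at $O(\log\log n)$ operations each. ∎
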